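\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Wr}{Wr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Uniformization by the unit ball]{A short proof of the ball uniformization theorem for quasi-projective manifolds}
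\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2020 Deng extended Simpson's uniformization theorem to quasi-projective manifolds: if the canonical log Higgs bundle of a projective manifold with a smooth boundary divisor is polystable and satisfies the Miyaoka--Yau equality, then the manifold is the toroidal compactification of a ball quotient. We give a short proof of this theorem. Like the original one, it starts from Mochizuki's correspondence, but it retains from the harmonic metric only a lower bound for a volume form. Harnack's inequality and a Wronskian identity turn this bound into toroidal coordinates along the boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
The purpose of this paper is to give a simple proof of the following theorem of Deng \cite[Theorem A]{Den22}.

\begin{thmx}\label{main}
Let $D$ be a simple normal crossing divisor on a complex projective manifold $X$ of dimension $n$, and let $L$ be an ample line bundle. Suppose that the log Higgs bundle
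\begin{equation}\label{eq:Higgs}
E=\Omega^1_X(\log D)\oplus\cO_X,\qquad \theta(a,b)=(0,1)\otimes a,
\end{equation}
is $\mu_L$-polystable. Then
\begin{equation}\label{eq:MY}
\Big(2c_2(\Omega^1_X(\log D))-\frac{n}{n+1}c_1(\Omega^1_X(\log D))^2\Big)\cdot c_1(L)^{n-2}\geq 0 .
\end{equation}
In the case of equality,
\begin{enumerate}
\item[(i)] $D$ is smooth;
\item[(ii)] $X-D\simeq\bB^n/\Gamma$ for a torsion free lattice $\Gamma\subset PU(n,1)$;
\item[(iii)] $X$ is the (unique) toroidal compactification of $\bB^n/\Gamma$, and every component of $D$ is the quotient of an abelian variety by a free action of a finite group.
\end{enumerate}
\end{thmx}

For $n=1$ the left side of \eqref{eq:MY} is read as $0$. In \cite{Den22} the smoothness of $D$ is a hypothesis. Deng expected it to be automatic, and this was proved by Jiang--Li \cite{JL26}. Here it takes one additional lemma (Lemma \ref{lem:crossing}), which can be skipped if $D$ is assumed smooth.

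Call a K\"ahler metric \emph{complex hyperbolic} if it is locally holomorphically isometric to the ball $\bB^n$ with the metric $\omega_{\bB}=-i\partial\db\log(1-|\zeta|^2)$. For a reduced divisor $B$ on $X$, let $|s_B|<1$ be the norm of the canonical section of $\cO_X(B)$ for some smooth metric. Let $dV$ be a smooth volume form on $X$. We deduce Theorem \ref{main} from the following criterion, in which completeness is not assumed.

\begin{thmx}\label{main2}
Let $D$ be a simple normal crossing divisor on a projective manifold $X$ of dimension $n$. Let $\omega$ be a complex hyperbolic metric on $X-D$ such that for every $\ep>0$ there is $c_\ep>0$ with
\begin{equation}\label{eq:volume}
\omega^n\geq c_\ep\,|s_D|^{-2+\ep}\,dV .
\end{equation}
Then $\omega$ is complete, and the conclusions {\rm (i)--(iii)} of Theorem \ref{main} hold.
\end{thmx}

The only deep result that we use is Mochizuki's theorem \cite{Moc06}, stated as Theorem \ref{thm:mochizuki} below. It is also the starting point of \cite{Den22}, and it plays no role in Theorem \ref{main2}. Beyond it we need textbook facts and the construction of the toroidal compactification. No result of \cite{Den22} is used. We do not discuss the converse statement \cite[Theorem B]{Den22}.

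\subsection{Some history}
For $D=\varnothing$ and $K_X$ ample, the uniformization in the case of equality is due to Yau \cite{Yau77}. K\"ahler--Einstein metrics led to non-compact versions in the work of Kobayashi \cite{Kob85}, Tian--Yau \cite{TY87} and Tsuji \cite{Tsu88}, under positivity assumptions on $K_X+D$. Hitchin \cite{Hit87} recovered the hyperbolic metric of a compact curve from a stable Higgs bundle, and Simpson \cite{Sim88} proved Theorem \ref{main} when $D=\varnothing$ or $n=1$.

Deng's proof of the general case has three parts. The first applies Mochizuki's correspondence to $\mathrm{End}(E)$, which requires the polystability of tensor products, and returns to the group $PU(n,1)$ through principal systems of Hodge bundles and a Tannakian argument. The second proves completeness by comparing the harmonic metric with a model metric, using the norm estimates of \cite{Moc02} and elliptic estimates. The third, joint with Cadorel, identifies $X$ by means of finite covers, klt singularities and birational geometry.

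The recent extensions to orbifolds by Jiang--Li \cite{JL26} and to stacks by Chowdhury--Costantini--Patel \cite{CCP26} also pass through principal variations of Hodge structure, and they invoke results of \cite{Den22}. Under different hypotheses, Cadorel \cite{Cad24} uniformized varieties with isolated log canonical singularities by studying the period map near the boundary with the nilpotent orbit theorem \cite{Sch73}. His point of view is the closest to that of \S\ref{sec:local}. In dimension one, the exact local form of a hyperbolic cusp was derived from the developing map by Feng--Shi--Xu \cite{FSX17}.

\subsection{Strategy of the proof}
Each of the three parts above is replaced by a direct argument.

\smallskip
\noindent{\bf Step 1.} We apply Mochizuki's theorem to $E$ itself, after cancelling $c_1(E)$ by a $\bQ$-divisor. By uniqueness the resulting metric does not depend on this divisor, so it has no singularity there. This gives a complex hyperbolic metric satisfying \eqref{eq:volume}. Twisting by a $\bQ$-divisor is a standard device, and uniqueness over an enlarged boundary is also used, for descent, in \cite{CCP26}.

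\smallskip
\noindent{\bf Step 2.} Near a point of $D$ we lift the developing map to a $\bC^{n+1}$-valued map with Wronskian $1$. Harnack's inequality bounds this lift in terms of the volume form. This one estimate determines the local monodromy and shows that, in suitable coordinates $(q,w)$ on $X$,
\[
\omega=-i\partial\db\log\Big(-\frac{\tau}{2\pi}\log|q|-|w|^2\Big),\qquad \tau>0.
\]
Completeness can be read off from this formula. The normalization of the lift is classical in the theory of uniformizing differential equations \cite{Yos87}. Controlling the monodromy by a Schwarz type inequality is an idea of Borel, and untwisting by its logarithm is taken from Schmid; see \cite[\S 4]{Sch73} for both. What makes the argument short is that the Wronskian then yields unipotence and nondegeneracy together.

\smallskip
\noindent{\bf Step 3.} Up to a power of $q$, the coordinates of Step 2 are those which define the toroidal compactification. So $X$ maps to the latter by a finite bimeromorphic morphism, which must be an isomorphism.

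\section{Log Higgs bundles and complex hyperbolic metrics}\label{sec:Higgs}

\subsection{Stability and adapted harmonic metrics}
Let $B=\sum B_j$ be a simple normal crossing divisor on $X$. A \emph{log Higgs bundle} on $(X,B)$ is a vector bundle $E$ with a morphism $\theta:E\to E\otimes\Omega^1_X(\log B)$ such that $\theta\wedge\theta=0$. It is \emph{$\mu_L$-stable} if all $\theta$-invariant saturated subsheaves other than $0$ and $E$ have smaller $L$-slope than $E$. A direct sum of stable log Higgs bundles of equal slope is \emph{$\mu_L$-polystable}.

Let $h$ be a hermitian metric on $E|_{X-B}$, with Chern connection $\partial_h+\db$ and curvature $R_h$. The curvature of the connection $\partial_h+\db+\theta+\theta^*_h$ is
\begin{equation}\label{eq:types}
F_h=\partial_h\theta+\big(R_h+[\theta,\theta_h^*]\big)+\db\theta_h^*,
\end{equation}
where the three terms have types $(2,0)$, $(1,1)$ and $(0,2)$. We call $h$ \emph{harmonic} if $F_h=0$, and \emph{projectively flat} if $F_h$ is a $2$-form times the identity. The second property is preserved when $h$ is multiplied by a positive function.

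\begin{thm}[Mochizuki]\label{thm:mochizuki}
Let $(E,\theta)$ be a $\mu_L$-stable log Higgs bundle of rank $r$ on $(X,B)$, and put $\delta(E)=2c_2(E)-\frac{r-1}{r}c_1(E)^2$.
\begin{enumerate}
\item[(i)] One has $\delta(E)\cdot c_1(L)^{n-2}\geq0$.
\item[(ii)] Suppose that equality holds, and that $c_1(E)+r\sum\beta_j[B_j]=0$ for some $\beta_j\in\bQ$. Then $(E,\theta)|_{X-B}$ has a harmonic metric $h'$, unique up to a positive constant, which is \emph{adapted} in the following sense. For all real numbers $a_j$, the holomorphic sections $e$ of $E$ off $B$ which locally satisfy
\[
|e|_{h'}=O\Big(\prod|s_{B_j}|^{-a_j-\ep}\Big)\quad\text{for every }\ep>0
\]
form the sheaf $E_{\mathbf a}:=E\big(\sum\lfloor a_j+\beta_j\rfloor B_j\big)$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem 6.5]{Moc06}. Part (ii) is \cite[Theorem 1.4]{Moc06} for the filtered Higgs bundle $(E_{\mathbf a})$, which is the twist of $E$ by the $\bQ$-divisor $\sum\beta_jB_j$. The twist shifts all slopes by the same amount, so it preserves stability. The parabolic Chern character is $ch(E)\exp(\sum\beta_j[B_j])=r+0-\frac12\delta(E)+\cdots$, so the characteristic numbers vanish, as that theorem requires.

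\subsection{Projectively flat metrics}
From now on $(E,\theta)$ is given by \eqref{eq:Higgs}, and $r=n+1$. Note that $\tr\theta=0$, and that $\delta(E)\cdot c_1(L)^{n-2}$ is the left side of \eqref{eq:MY}. Until the end of \S\ref{sec:Higgs} we assume that $(E,\theta)$ is $\mu_L$-stable and that this number is zero. Fix a smooth metric $h_0$ on $E$ over $X$.

\begin{dfn}
Let $B\supset D$ be a simple normal crossing divisor. A metric $h$ on $E|_{X-B}$ is \emph{$B$-admissible} if it is projectively flat, $\det h=\det h_0$, and $h\leq C_\ep|s_B|^{-\ep}h_0$ for every $\ep>0$.
\end{dfn}

The eigenvalues of such an $h$ with respect to $h_0$ have product $1$. Hence in fact
\begin{equation}\label{eq:twosided}
c_\ep|s_B|^{\ep}h_0\leq h\leq C_\ep|s_B|^{-\ep}h_0\qquad\text{for every }\ep>0.
\end{equation}
Clearly a $B$-admissible metric remains admissible when $B$ is enlarged.

\begin{lem}\label{lem:twist}
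If $B\supset D$ contains the zeros and poles of a rational section $\sigma\ne0$ of $\det E$, then there is exactly one $B$-admissible metric.
\end{lem}

\begin{proof}
Define $\beta_j$ by $\sum\beta_jB_j=-\frac1r\dv\sigma$. The function $\chi=|\sigma|_{\det h_0}^{-2/r}$ is comparable to $\prod|s_{B_j}|^{2\beta_j}$. For metrics related by $h'=\chi h$ we have
\[
\varphi:=\log(\det h/\det h_0)=\log|\sigma|^2_{\det h'},\qquad \tr F_{h'}=\db\partial\varphi .
\]

Let $h$ be admissible. Then $F_{h'}$ is scalar and trace free, so $h'$ is harmonic. By \eqref{eq:twosided} it is adapted. Theorem \ref{thm:mochizuki} therefore determines $h$ up to a constant, and $\det h=\det h_0$ fixes the constant.

Conversely, let $h'$ be given by Theorem \ref{thm:mochizuki}. Then $h$ is projectively flat. Adaptedness with $a_j=-\beta_j$, applied to local frames of $E$, gives $h\le C_\ep|s_B|^{-\ep}h_0$. Thus $\varphi$ is pluriharmonic on $X-B$, and $\varphi\le-\ep\log|s_B|+C'_\ep$ for every $\ep>0$. On a closed polydisc where $B=\{z_1\cdots z_\ell=0\}$, the function $\varphi+\ep\log|z_1\cdots z_\ell|$ tends to $-\infty$ along $B$, so it attains its maximum on the distinguished boundary. Letting $\ep\to0$, we see that $\varphi$ is bounded above. It therefore extends to a plurisubharmonic function on $X$, and is constant. After scaling, $h$ is admissible.
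\end{proof}

\begin{proposition}\label{prop:admissible}
There is exactly one $D$-admissible metric.
\end{proposition}

\begin{proof}
Write $\det E$ as a difference of two very ample line bundles. Let $\sigma$ be a quotient of general sections of these, and let $H$ be the support of $\dv\sigma$. By Bertini's theorem $D+H$ has simple normal crossings. Let $h$ be the $(D+H)$-admissible metric. Any $D$-admissible metric restricts to $h$, which proves uniqueness.

Given $x\in X$, choose a second such divisor $H_x$ with $x\notin H_x$ and such that $D+H+H_x$ has simple normal crossings. Let $h_x$ be the $(D+H_x)$-admissible metric. Both $h$ and $h_x$ are $(D+H+H_x)$-admissible, so they agree off this divisor by Lemma \ref{lem:twist}. Hence in a neighbourhood of $x$ the metric $h$ extends smoothly to the complement of $D$ and satisfies $h\le C_\ep|s_D|^{-\ep}h_0$. As $X$ is compact, the extension is $D$-admissible.
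\end{proof}

\subsection{The induced K\"ahler metric}
The next argument goes back to \cite{Hit87,Sim88}. Recall that a K\"ahler metric with the same constant holomorphic sectional curvature as $\omega_\bB$ is complex hyperbolic \cite{Boc47}.

\begin{proposition}\label{prop:metric}
There is a complex hyperbolic metric $\omega$ on $X-D$ satisfying \eqref{eq:volume}.
\end{proposition}

\begin{proof}
Let $h$ be the $D$-admissible metric. The automorphism $\iota(a,b)=(-a,b)$ of $E$ conjugates $\theta$ to $-\theta$, and by \eqref{eq:types} projective flatness does not depend on the sign of $\theta$. So $\iota^*h$ is $D$-admissible, and $\iota^*h=h$. The two summands of $E$ are therefore orthogonal:
\[
h=\lambda\cdot(g^{-1}\oplus 1),\qquad \lambda=|(0,1)|_h^2,
\]
where $g^{-1}$ is the dual of a metric $g$ on $T_{X-D}$. Put $\omega=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$. The metric $\lambda^{n+1}(\det g)^{-1}=\det h_0$ on $K_X+D$ is smooth over $X$. Hence $\omega^n$ is comparable to $\lambda^{n+1}|s_D|^{-2}dV$, and \eqref{eq:volume} follows from \eqref{eq:twosided}.

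Now consider \eqref{eq:types} for the projectively flat metric $g^{-1}\oplus1$. As a $1$-form with values in $\mathrm{Hom}(\Omega^1,\cO)=T_{X-D}$, the field $\theta$ is the identity. So the $(2,0)$-part of \eqref{eq:types} is the torsion of the Chern connection of $g$. Being both off-diagonal and scalar, it vanishes, and $\omega$ is K\"ahler.

Take coordinates which are orthonormal at a given point, and write $\theta=\sum\theta_j\,dz_j$. At this point $\theta_j(dz_l)=\delta_{jl}$ and $\theta_k^*(1)=dz_k$. The scalar endomorphism $R_{j\bar k}+[\theta_j,\theta_k^*]$ acts on $\cO$ as $\delta_{jk}$. Applying it to $dz_l$ we find
\[
R_{j\bar k}\,dz_l=\delta_{jk}\,dz_l+\delta_{jl}\,dz_k .
\]
This is the curvature tensor of the cotangent bundle of $(\bB^n,\omega_\bB)$ in an orthonormal frame, so $\omega$ is complex hyperbolic.
\end{proof}

\section{Developing maps near the boundary}\label{sec:local}

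\subsection{Siegel coordinates and developing maps}
Let $Q$ be the hermitian form $-|x_0|^2+|x_1|^2+\dots+|x_n|^2$ on $\bC^{n+1}$. Its totally isotropic subspaces have dimension at most one. The map $\zeta\mapsto[1:\zeta]$ identifies $\bB^n$ with the set of negative lines, and $\partial\bB^n$ with the set of isotropic lines.

For $b\in\partial\bB^n$ there are linear coordinates $(y_0,y_1,y')\in\bC\times\bC\times\bC^{n-1}$ in which $Q=|y'|^2-\Im(y_1\bar y_0)$ and $b=[0:1:0]$. We call $u=y_1/y_0$ and $w=y'/y_0$ \emph{Siegel coordinates at $b$}. In these coordinates
\begin{equation}\label{eq:Siegel}
\bB^n=\{\rho>0\},\qquad \omega_\bB=-i\partial\db\log\rho,\qquad\text{where }\rho=\Im u-|w|^2 .
\end{equation}

Local holomorphic isometries of $\bB^n$ extend to elements of $PU(n,1)$. Hence a simply connected complex hyperbolic manifold admits a holomorphic local isometry to $\bB^n$, unique up to $PU(n,1)$, called a \emph{developing map}. If the metric is complete, this map is a covering, and thus an isomorphism.

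\subsection{The local monodromy}\label{sec:monodromy}
Let $\Delta$ be the unit disc, with coordinate $z_1$, and let $P\subset\bC^{n-1}$ be a polydisc, with coordinates $z'=(z_2,\dots,z_n)$. Let $\omega$ be a complex hyperbolic metric on $\Delta^*\times P$ such that $\omega^n\geq c_\ep|z_1|^{-2+\ep}dV$ for every $\ep>0$, where $dV$ is the Euclidean volume form. Write $z_1=e^{2\pi it}$ with $t$ in the upper half plane $\bH$, and let
\[
f:\bH\times P\to\bB^n
\]
be a developing map. Let $J$ be its Jacobian determinant in the coordinates $(t,z')$; it vanishes nowhere. The determinant of $\omega$ in these coordinates is
\[
v=|J|^2(1-|f|^2)^{-n-1}.
\]
It is invariant under $t\mapsto t+1$, and our assumption says that $v\geq c_\ep|z_1|^\ep$ for every $\ep>0$, with new constants $c_\ep$.

For a holomorphic map $\Phi:\bH\times P\to\bC^{n+1}$, define the Wronskian
\[
\Wr(\Phi)=\det(\Phi,\partial_t\Phi,\partial_2\Phi,\dots,\partial_n\Phi),\qquad \partial_j=\partial/\partial z_j.
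\]
Then $\Wr(\phi\Phi)=\phi^{n+1}\Wr(\Phi)$ for any holomorphic function $\phi$, and the Wronskian of $(1,f)$ is $J$. We choose a root of $J$ and set
\begin{equation}\label{eq:lift}
\Phi=J^{-1/(n+1)}\,(1,f),\qquad\text{so that}\quad \Wr(\Phi)=1 .
\end{equation}
We have $f(t+1,z')=\gamma f(t,z')$ for some $\gamma\in PU(n,1)$. If $T\in SU(n,1)$ represents $\gamma$, then $\Phi(t+1,z')$ and $T\Phi(t,z')$ are proportional and have Wronskian $1$. They thus differ by a constant $(n+1)$-th root of unity, which we absorb in $T$:
\[
\Phi(t+1,z')=T\,\Phi(t,z').
\]
The following lemma is the heart of the proof.

\begin{lem}\label{lem:key}
One has $T=1+N$, where $N^2=0$, the image of $N$ is an isotropic line, and $\ker N=(\im N)^\perp$. The map $\Psi=e^{-tN}\Phi$ descends to $\Delta^*\times P$ and extends holomorphically to $\Delta\times P$. Moreover,
\begin{equation}\label{eq:nondeg}
\det(\Psi,N\Psi,\partial_2\Psi,\dots,\partial_n\Psi)=1\qquad\text{on }\{z_1=0\}.
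\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} We estimate $\Phi$. By Harnack's inequality, a positive harmonic function $p$ on $\bH$ satisfies
\[
\frac{p(t)}{p(i)}\geq\frac{1-s}{1+s}\geq\frac{1-s^2}{4}=\frac{\Im t}{|t+i|^2},\qquad\text{where } s=\Big|\frac{t-i}{t+i}\Big|.
\]
Applying this to $p=1-\Re\langle f(\cdot,z'),\xi\rangle$ for all unit vectors $\xi\in\bC^n$, we get
\[
1-|f(t,z')|\geq\big(1-|f(i,z')|\big)\frac{\Im t}{|t+i|^2}.
\]
Hence the Euclidean norm of $\Phi$ satisfies
\begin{equation}\label{eq:estimate}
\|\Phi\|^2=v^{-\frac1{n+1}}\,\frac{1+|f|^2}{1-|f|^2}\leq\frac{v^{-\frac1{n+1}}}{1-|f|}\leq C_\ep\,|z_1|^{-\ep}\,\frac{|t+i|^2}{\Im t}
\end{equation}
for every $\ep>0$, with $C_\ep$ locally uniform in $z'$.

\smallskip
\noindent{\bf Step 2.} We let $t$ tend to infinity horizontally. For fixed $(t,z')$, \eqref{eq:estimate} gives
\[
\|T^k\Phi(t,z')\|=\|\Phi(t+k,z')\|=O(|k|)\qquad(k\to\pm\infty).
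\]
The values of $\Phi$ span $\bC^{n+1}$, because $\Wr(\Phi)\neq0$. So $\|T^k\|=O(|k|)$. It follows that the eigenvalues of $T$ have modulus $1$, and that its Jordan blocks have size at most $2$. We can therefore write
\[
T=e^{\Lambda},\qquad \Lambda=2\pi iS+N,\qquad [S,N]=0,\qquad N^2=0,
\]
where $S$ is diagonalizable with eigenvalues in $[0,1)$. Let $\alpha<1$ be the largest of them.

\smallskip
\noindent{\bf Step 3.} We let $t$ tend to infinity vertically. The map $\Psi=e^{-t\Lambda}\Phi$ is invariant under $t\mapsto t+1$, so it is a holomorphic function of $z\in\Delta^*\times P$. For $0\le\Re t\le1$ and $\Im t\geq1$ we have $|t|=O(-\log|z_1|)$ and $\|e^{-t\Lambda}\|=O(|t|\,|z_1|^{-\alpha})$. By \eqref{eq:estimate}, $\Psi=O(|z_1|^{-\alpha-\ep})$ for every $\ep>0$. As $\alpha<1$, the map $\Psi$ extends holomorphically across $z_1=0$.

Since $\Phi=e^{t\Lambda}\Psi$, the identity $\Wr(\Phi)=1$ reads
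\begin{equation}\label{eq:Wr}
\det\big(\Psi,\ \Lambda\Psi+2\pi iz_1\partial_1\Psi,\ \partial_2\Psi,\dots,\partial_n\Psi\big)=e^{-t\tr\Lambda}.
\end{equation}
The left side stays bounded as $z_1\to0$, while the right side has modulus $|z_1|^{-\tr S}$. The eigenvalues of $S$ being non-negative, this forces $S=0$. Thus $\Lambda=N$ and $T=1+N$. Putting $z_1=0$ in \eqref{eq:Wr} we obtain \eqref{eq:nondeg}. In particular $N\neq0$.

Finally, $T$ preserves $Q$ and $T^{-1}=1-N$, so $Q(Nx,y)=-Q(x,Ny)$. Therefore $(\im N)^\perp=\ker N\supset\im N$. The non-zero space $\im N$ is totally isotropic, hence a line.
\end{proof}

\subsection{Toroidal coordinates}
We keep the setting of \S\ref{sec:monodromy}.

\begin{proposition}\label{prop:normal}
Write $f=(u,w)$ in any Siegel coordinates at the point $b=\im N$ of $\partial\bB^n$. Then $\gamma$ is a translation $(u,w)\mapsto(u+\tau,w)$ with $\tau>0$. The functions $q=e^{2\pi iu/\tau}$ and $w$ are holomorphic on $\Delta\times P$, and $q/z_1$ is a unit. Moreover $(q,w)$ is a coordinate system near every point of $\{z_1=0\}$.
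\end{proposition}

\begin{proof}
In the linear coordinates $(y_0,y_1,y')$ we have $b^\perp=\{y_0=0\}$. So $Ny=(0,\tau y_0,0)$ for some $\tau\in\bC^*$, and $\gamma$ is the translation by $\tau$. Writing $\Psi=(\Psi_0,\Psi_1,\Psi')$, we get
\[
\Phi=\Psi+tN\Psi=(\Psi_0,\ \Psi_1+\tau t\Psi_0,\ \Psi').
\]
The function $\Psi_0$ has no zero with $z_1\ne0$, since $Q(\Phi,\Phi)<0$. It has no zero with $z_1=0$, since there $N\Psi\neq0$ by \eqref{eq:nondeg}. Hence
\[
u=\tau t+\Psi_1/\Psi_0,\qquad w=\Psi'/\Psi_0,\qquad q=z_1\exp\Big(\frac{2\pi i\Psi_1}{\tau\Psi_0}\Big),
\]
where all quotients are holomorphic on $\Delta\times P$. As $\Im u>0$, the function $\Im(\tau t)$ is bounded below on $\{\Im t\geq1\}$. So $\tau$ is real and positive.

Up to a non-zero constant, the determinant in \eqref{eq:nondeg} is $\Psi_0^{n+1}\det(\partial w/\partial z')$. Thus $\partial w/\partial z'$ is invertible on $\{z_1=0\}$, and $(q,w)$ is a coordinate system near each point of this divisor.
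\end{proof}

\section{Uniformization by the unit ball}

\subsection{Smoothness of the boundary}
\begin{lem}\label{lem:crossing}
Under the assumptions of Theorem \ref{main2}, the divisor $D$ is smooth.
\end{lem}

\begin{proof}
Otherwise there is a chart $\Delta^n$ in which $D=\{z_1z_2=0\}$. Write $z_j=e^{2\pi it_j}$ for $j=1,2$. Take a developing map on $\bH^2\times\Delta^{n-2}$, and define $\Phi$ by \eqref{eq:lift} in the coordinates $(t_1,t_2,z_3,\dots,z_n)$. It has two commuting monodromies $T_1,T_2$. Apply Lemma \ref{lem:key} in each variable $t_j$, with the other one among the parameters. We find that $T_j=1+N_j$ as in that lemma, and that $\Psi=e^{-t_1N_1-t_2N_2}\Phi$ is holomorphic on $\Delta^n-\{z_1=z_2=0\}$. By Hartogs' theorem $\Psi$ is holomorphic on $\Delta^n$. At the origin, the Wronskian identity becomes
\[
\det(\Psi,N_1\Psi,N_2\Psi,\partial_3\Psi,\dots,\partial_n\Psi)=1 .
\]
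So the isotropic lines $\im N_1$ and $\im N_2$ are distinct. On the other hand, $N_2$ is nilpotent and preserves the line $\im N_1$, so $\im N_1\subset\ker N_2=(\im N_2)^\perp$. The two lines then span a totally isotropic plane, which is impossible.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{lem:crossing}, $D$ is smooth. By Proposition \ref{prop:normal} and \eqref{eq:Siegel}, near each point of $D$ there are coordinates $(q,w)$ on $X$ with $D=\{q=0\}$ and
\[
\omega=\frac{i\,\partial\rho\wedge\db\rho}{\rho^2}+\frac{i\sum dw_j\wedge d\bar w_j}{\rho},\qquad \rho=-\frac{\tau}{2\pi}\log|q|-|w|^2 .
\]
The forms $\partial\rho=-\frac{\tau}{4\pi}\frac{dq}{q}-\sum\bar w_j\,dw_j$ and $dw_j$ constitute a $C^\infty$ frame of $\Omega^1_X(\log D)$. Their lengths with respect to $\omega$ are $\rho$ and $\sqrt\rho$ respectively. Put $\psi=-\log|s_D|$. Then $\partial\psi$ is a $C^\infty$ section of $\Omega^1_X(\log D)$, so $|\partial\psi|_\omega=O(\rho)=O(\psi)$ near $D$. Thus $\log\psi$ is a proper function on $X-D$ with bounded gradient, and $\omega$ is complete. The density of $\omega^n$ in these coordinates is a constant times $|q|^{-2}\rho^{-n-1}$, so the volume is finite.

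By completeness, a developing map identifies the universal cover of $X-D$ with $\bB^n$. The deck group $\Gamma\subset PU(n,1)$ is discrete and of finite covolume. It is torsion free, because it acts freely and elements of finite order have fixed points in $\bB^n$. This proves (ii). Assertion (iii) is Proposition \ref{prop:toroidal} in the appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If a $\theta$-invariant subsheaf of $E$ contains a local section $(a,b)$, then it contains $(0,a(\xi))$ for every logarithmic vector field $\xi$. So every non-zero invariant subsheaf contains $\cO_X$ at the generic point. Hence $(E,\theta)$ is indecomposable, and being polystable, it is stable. Theorem \ref{thm:mochizuki}(i) gives \eqref{eq:MY}. In the case of equality, Proposition \ref{prop:metric} provides a metric to which Theorem \ref{main2} applies.
\end{proof}

\appendix

\section{Identification of the toroidal compactification}

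\subsection{The construction}
We recall the definition of the toroidal compactification of $U=\bB^n/\Gamma$ for a torsion free lattice $\Gamma$; see \cite{AMRT10,Mok12}. The \emph{cusps} are the points of $\partial\bB^n$ fixed by parabolic elements of $\Gamma$. They form finitely many orbits. Choose a cusp $b$ in each orbit, and Siegel coordinates at $b$. The stabilizer $\Gamma_b$ consists of maps
\[
(u,w)\mapsto\big(u+2i\langle\kappa w,a\rangle+i|a|^2+c,\ \kappa w+a\big),
\]
with $\kappa\in U(n-1)$, $a\in\bC^{n-1}$ and $c\in\bR$. Those with $\kappa=1$ and $a=0$ form a central subgroup $Z_b$, generated by a translation $u\mapsto u+\tau_b$ with $\tau_b>0$. Put $q_b=e^{2\pi iu/\tau_b}$. The quotient of the horoball $\{\rho>M\}$ by $Z_b$ is the complement of $\{q_b=0\}$ in
\[
V_b=\big\{(q_b,w)\in\bC\times\bC^{n-1}\ :\ |q_b|<e^{-2\pi(M+|w|^2)/\tau_b}\big\}.
\]
The group $G_b=\Gamma_b/Z_b$ acts faithfully and properly discontinuously on $V_b$. For large $M$, the sets $\{\rho>M\}/\Gamma_b$ embed disjointly in $U$. Gluing the spaces $V_b/G_b$ to $U$ along them gives a compact normal complex space $Y$, the \emph{toroidal compactification}. It does not depend on the choices made. We write $\pi_b:V_b\to Y$ for the natural map.

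The construction is often stated for neat lattices only. If $\Gamma'\subset\Gamma$ is a neat normal subgroup of finite index, with compactification $Y'$, then taking the above quotients in two stages gives $Y=Y'/(\Gamma/\Gamma')$. So our definition agrees with the one in \cite[Appendix A]{Den22}.

\subsection{The isomorphism}

\begin{proposition}\label{prop:toroidal}
Let $D$ be a smooth divisor on a projective manifold $X$ with $X-D=U$. Suppose that the metric on $U$ induced by $\omega_\bB$ satisfies \eqref{eq:volume}. Then the identity of $U$ extends to an isomorphism $X\to Y$, and every component of $D$ is the quotient of an abelian variety by a free action of a finite group.
\end{proposition}

\begin{proof}
Take a chart $\Delta^n$ centred at $x\in D$ with $D=\{z_1=0\}$. Any lift $f$ to $\bB^n$ of the map $\bH\times\Delta^{n-1}\to U$ is a developing map, and its monodromy $\gamma$ lies in $\Gamma$. By Proposition \ref{prop:normal}, $\gamma$ is parabolic, so its fixed point $b$ is a cusp. After composing $f$ with an element of $\Gamma$, we may assume that $b$ is one of the chosen cusps. Then $\gamma\in Z_b$, so $\tau=m\tau_b$ for an integer $m\geq1$, and $q_b\circ f=q^m$. In the coordinates $(q,w)$ of Proposition \ref{prop:normal}, the inclusion $U\subset Y$ is therefore given near $x$ by
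\begin{equation}\label{eq:extension}
(q,w)\longmapsto\pi_b(q^m,w).
\end{equation}
Hence it extends to a holomorphic map $\phi:X\to Y$ with discrete fibres, which sends $D$ into $Y-U$. As $X$ is compact, $\phi$ is finite and bimeromorphic. As $Y$ is normal, $\phi$ is an isomorphism.

In particular \eqref{eq:extension} is injective. The map $(q,w)\mapsto(q^m,w)$ is open, so $\pi_b$ is injective near the point $p=(0,w(x))$. An element of $G_b$ fixing $p$ is then the identity near $p$, hence trivial. Since $\phi$ is surjective, every $G_b$-orbit in $\{q_b=0\}$ contains such a point $p$. So $G_b$ acts freely on $\{q_b=0\}=\bC^{n-1}$, and the components of $D$ are the manifolds $\bC^{n-1}/G_b$.

This action is by the Euclidean isometries $w\mapsto\kappa w+a$, and it is properly discontinuous and cocompact. By Bieberbach's theorem \cite[\S 3.2]{Wol11}, the translations in $G_b$ form a lattice $G_b^0\subset\bC^{n-1}$, which is normal and of finite index in $G_b$. The finite group $G_b/G^0_b$ acts freely on the torus $A=\bC^{n-1}/G^0_b$, and the quotient is a component of $D$. Being a finite cover of a projective manifold, $A$ is an abelian variety.
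\end{proof}

\end{document}
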